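# The extremal exponent of Venn diagrams is $(1-o(1))2^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $v_k(n)$ be the largest size of a family of subsets of $[n]$ in which no $k$ members form a Venn diagram with all $2^k$ regions non-empty. Keevash, Leader, Long and Wagner proved that $v_3(n)=\Theta(n^3)$ and conjectured that $v_k(n)=\Theta_k(n^{2^{k-1}-1})$. The best previous upper bound was $O_k(n^{2^k-2k+1})$. We determine the exponent asymptotically: for large $k$ it lies between $2^k-1.8^k$ and $2^k-1.6^k$. We also disprove the conjecture for every $k\ge 8$ and improve the upper bound for every $k\ge5$.

## 1. Introduction

For sets $A_1,\dots,A_k\subseteq[n]$ and $S\subseteq[k]$, the *region* indexed by $S$ consists of the points that lie in $A_j$ exactly when $j\in S$. The sets form a *$k$-Venn diagram* if all $2^k$ regions are non-empty. Let $v_k(n)$ be the maximum size of a family $\mathcal F\subseteq 2^{[n]}$ with no $k$-Venn diagram, that is, with dual VC-dimension less than $k$.

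### Previous results

The family of all sets of size less than $2^{k-1}$ gives a lower bound on $v_k(n)$, and the Sauer–Shelah lemma gives an upper bound:
$$\Omega_k\big(n^{2^{k-1}-1}\big)\le v_k(n)\le O_k\big(n^{2^k-1}\big).$$
Gupta, Lee and Li [7] proved that $v_3(n)=O(n^{3.75})$. Keevash, Leader, Long and Wagner [8] proved that $v_3(n)=\Theta(n^3)$. They asked for the order of $v_k(n)$ in general and conjectured that the lower bound above is correct. Džavoronok, Reizin and Šošovička [4] recently extended their theorem to
$$v_k(n)=O_k\big(n^{2^k-2k+1}\big)\qquad(k\ge3),$$
and restated the conjecture. To our knowledge, $2^{k-1}-1$ and $2^k-2k+1$ are the best exponents previously known. For large $k$ they differ by a factor of almost two.

The exponent $2^{k-1}-1$ is also the prediction of the Anstee–Sali conjecture on forbidden configurations (see [2, 4]). A counterexample to that conjecture, for a different configuration, appears in [10].

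### New results

**Theorem 1.** For every sufficiently large $k$,
$$v_k(n)=\Omega_k\big(n^{2^k-1.8^k}\big)\qquad\text{and}\qquad v_k(n)=O_k\big(n^{2^k-1.6^k}\big).$$

So the exponent is $(1-o(1))2^k$, asymptotically twice the conjectured value. Its distance from $2^k$ is nevertheless exponential in $k$, whereas the saving in [4] is linear. Both arguments also give results for small $k$.

**Theorem 2.** For every $k\ge8$ we have $v_k(n)=\Omega_k\big(n^{2^{k-1}-0.9}\big)$. In particular, the conjecture of [8] is false for every $k\ge 8$.

**Theorem 3.** For every $k\ge5$ we have $v_k(n)=O_k(n^{\beta_k})$, where $\beta_k<2^k-2k+1$ is as follows.

| $k$ | $5$ | $6$ | $7$ | $k\ge8$ |
|---|---|---|---|---|
| exponent in [4] | $23$ | $53$ | $115$ | $2^k-2k+1$ |
| $\beta_k$ | $23-\frac3{32}$ | $51.5$ | $114$ | $2^k-2^{\lfloor k/2\rfloor}-\lceil k/2\rceil$ |

Section 2 proves the lower bounds and Section 3 the upper bounds. The two sections are independent, and neither uses the theorems of [4] or [8].

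## 2. Lower bounds

We attach a random vector to each point of $[n]$. Our family consists of sets whose vectors have nearly unit length and pairwise inner products close to $-1/t$. In a Venn diagram, almost every pair of regions lies in a common set. If $t$ is a little below $2^k$, this forces a sum of vectors to have negative squared length, unless the few remaining pairs are strongly correlated. Randomness excludes such correlations.

High-dimensional geometric constructions for Turán-type problems go back to Bollobás and Erdős [3], and Gowers and Janzer [6] use cliques with an approximately prescribed Gram matrix. The positivity argument is the one behind Lovász's bound on the clique number [9].

### 2.1. Balanced sets

Fix an integer $s\ge1$ and reals $t>s$, $K>0$ and $\varepsilon>0$, all independent of $n$. Put $d=\lceil 2K\ln n\rceil$, and let $x_1,\dots,x_n\in\mathbb R^d$ be independent with distribution $N(0,I_d/d)$. Call an $s$-set $E\subseteq[n]$ *balanced* if
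$$\big|\langle x_u,x_v\rangle-(\delta_{uv}-1/t)\big|\le\varepsilon\qquad\text{for all }u,v\in E,$$
where $\delta_{uv}$ is the Kronecker delta.

**Lemma 4.** As $n\to\infty$, a given $s$-set is balanced with probability at least $n^{-c-o(1)}$, where
$$c=K\Big(\ln\frac{t}{t-s}-\frac st\Big).$$

*Proof.* Let $E$ be the set. For $i\in[d]$ put $z_i=\sqrt d\,(x_u(i))_{u\in E}\in\mathbb R^s$. These vectors are independent with distribution $N(0,I_s)$.

The matrix $G=I_s-\mathbf 1\mathbf 1^{T}/t$ is positive definite, with determinant $1-s/t$ and trace $s-s/t$. Let $\mathbb P_G$ be the law under which the $z_i$ are independent with distribution $N(0,G)$. Its density with respect to the original law is $\exp\sum_i\ell(z_i)$, where
$$\ell(z)=-\tfrac12\ln\det G-\tfrac12z^T(G^{-1}-I_s)z.$$
Under $\mathbb P_G$, the mean of $\ell(z_i)$ is $\frac12(-\ln\det G-s+\operatorname{tr}G)=c/(2K)$.

Fix $\eta>0$. The Gram matrix of $(x_u)_{u\in E}$ is $d^{-1}\sum_i z_iz_i^T$. By the law of large numbers, with $\mathbb P_G$-probability $1-o(1)$ the set $E$ is balanced and $\sum_i\ell(z_i)\le d(c/(2K)+\eta)$. Under the original law this event has probability at least
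$$(1-o(1))e^{-d(c/(2K)+\eta)}=n^{-c-2K\eta-o(1)}.$$
Since $\eta$ is arbitrary, the lemma follows. ∎

Suppose that $k$ balanced sets form a Venn diagram. For each non-empty $S\subseteq[k]$, choose a point in the region indexed by $S$, and write $x_S$ for its vector. The chosen points are distinct. If $S\cap T\neq\emptyset$, the points chosen for $S$ and $T$ lie in a common balanced set. Hence, for any weights $w_S\ge0$ with sum $W$,
$$0\le\Big\|\sum_Sw_Sx_S\Big\|^2\le\sum_Sw_S^2-\frac{W^2}{t}+\varepsilon W^2+\sum_{S\cap T=\emptyset}w_Sw_T\Big(\langle x_S,x_T\rangle+\frac1t\Big).\tag{1}$$
Here and below, sums over $S\cap T=\emptyset$ run over ordered pairs of non-empty sets.

### 2.2. Proof of Theorem 2

Put
$$r=2^{k-1},\qquad \mu=\binom{k-1}{\lfloor k/2\rfloor-1},\qquad W=r-\mu+\frac{2\mu}{1.67}=r+\frac{33}{167}\mu .$$
Take $K=1.71$. We will choose $s$ and $t$ with $s<t$ and $r\le t<W$. Given these, fix $0<\varepsilon<\min\{10^{-3},\,1/t-1/W\}$.

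**The family.** Call distinct $u,v\in[n]$ *close* if $\langle x_u,x_v\rangle\ge\frac23\|x_u\|\|x_v\|$. Let $\mathcal F$ consist of the balanced sets that contain no point close to another point of $[n]$.

The cosine of the angle between $x_v$ and a fixed non-zero vector has density $O(\sqrt d)\,(1-z^2)^{(d-3)/2}$ on $[-1,1]$. So, given $x_u$, the probability that $v$ is close to $u$ is at most
$$(5/9)^{d/2-o(d)}=n^{-1.71\ln1.8+o(1)}=o(1/n),$$
because $1.71\ln 1.8>1.005$.

Two points of a balanced set have negative inner product, so they are not close. The vectors outside a set are independent of those inside it. Therefore, conditionally on being balanced, a set belongs to $\mathcal F$ with probability $1-o(1)$. By Lemma 4, some outcome has $|\mathcal F|\ge n^{s-c-o(1)}$.

**There is no Venn diagram.** Suppose that $\mathcal F$ contains one, and choose the vectors $x_S$ as above. For $S\neq T$ the corresponding points are not close. As $t\ge128$, this gives
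$$\langle x_S,x_T\rangle+\frac1t\le\frac23\Big(1-\frac1t+\varepsilon\Big)+\frac1t\le0.67 .$$

Let $\mathcal A$ consist of the $\mu$ subsets of $[k]$ that have size $\lfloor k/2\rfloor$ and contain $1$. Let $\mathcal M$ consist of these sets and their complements. Let $\mathcal B$ consist of the larger set from each of the other $r-\mu$ complementary pairs.

Any two members of $\mathcal A$ intersect, and any other two members of $\mathcal M\cup\mathcal B$ have sizes summing to at least $k$. So the only disjoint pairs in $\mathcal M\cup\mathcal B$ are the $\mu$ complementary pairs in $\mathcal M$.

Give weight $1/1.67$ to the members of $\mathcal M$, weight $1$ to the members of $\mathcal B$, and weight $0$ to all other sets. The total weight is $W$, and (1) gives
$$0\le r-\mu+\frac{2\mu(1+0.67)}{1.67^2}-\frac{W^2}t+\varepsilon W^2=W^2\Big(\frac1W-\frac1t+\varepsilon\Big)<0,$$
a contradiction.

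**The parameters.** It remains to arrange that $s-c>r-0.9$.

For $k=8$ we have $\mu=35$ and $W>134.91$. Take $t=134.9$ and $s=133$. Then
$$s-c=133-1.71\Big(\ln71-\frac{133}{134.9}\Big)>127.39 .$$

For $k\ge9$ take $t=r+0.19\mu<W$ and $s=\lfloor t\rfloor-1$. Then $1\le t-s<2$, $t\le2^k$ and $s/t>\ln2$. Hence $c\le1.71(k-1)\ln2\le1.19(k-1)$, and
$$s-c>r+0.19\mu-2-1.19(k-1).$$
For $k=9$ we have $\mu=56$, and the right side equals $r-0.88$.

When $k$ increases by one, $\mu$ is multiplied by $2j/(j+1)$ if $k=2j$, and by $(2j+1)/j$ if $k=2j+1$. So from $k=9$ onwards $\mu$ increases by at least $28$ at each step, and $0.19\mu-1.19(k-1)$ is increasing. Thus $s-c>r-0.88$ for all $k\ge9$. ∎

### 2.3. The lower bound in Theorem 1

We now use all the non-empty index sets, and we control the disjoint pairs together rather than one at a time. We need the following standard Gaussian form of the Hanson–Wright inequality. Here $\|A\|$ is the operator norm and $\|A\|_F$ is the Frobenius norm.

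**Lemma 5.** Let $A$ be a real symmetric matrix with zero diagonal, and let the vectors $x_i$ be independent with distribution $N(0,I_d/d)$. Put $Y=\sum_{i,j}A_{ij}\langle x_i,x_j\rangle$. Then, for every $u>0$,
$$\mathbb P\Big(Y>3\|A\|_F\sqrt{u/d}+4\|A\|\,u/d\Big)\le e^{-u}.$$

*Proof.* We may assume $A\ne0$. The eigenvalues $\lambda_i$ of $A$ sum to zero. So $dY$ is distributed as $\sum_{h=1}^d\sum_i\lambda_i(z_{hi}^2-1)$, where the $z_{hi}$ are independent standard normal variables.

For a standard normal $z$ and $|\tau|\le1/4$, we have $\mathbb Ee^{\tau(z^2-1)}=e^{-\tau}(1-2\tau)^{-1/2}\le e^{2\tau^2}$. For $0<\theta\le1/(4\|A\|)$, Markov's inequality applied to $e^{\theta dY}$ therefore gives
$$\mathbb P\big(Y>2\theta\|A\|_F^2+u/(\theta d)\big)\le e^{-u}.$$
Take $1/\theta=4\|A\|+\|A\|_F\sqrt{d/u}$. ∎

Let $k$ be large, and put
$$N=2^k-1,\quad \Delta=\tfrac14\,1.8^k,\quad t=N-\Delta,\quad s=\lfloor t\rfloor-1,\quad K=\Delta/k,\quad\varepsilon=N^{-2}.$$
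Then $c\le K\ln t<\Delta$, and
$$s-c>2^k-3-2\Delta>2^k-1.8^k.\tag{2}$$

Suppose that $k$ balanced sets form a Venn diagram. Apply (1) with all weights equal to $1$. There are at most $3^k$ ordered disjoint pairs, and $N^2/t-N\ge\Delta$. So, for large $k$,
$$Y:=\sum_{S\cap T=\emptyset}\langle x_S,x_T\rangle\ \ge\ \Delta-1-3^k/t\ \ge\ \Delta/2.\tag{3}$$
We show that, with probability at least $1-kn^{-\Delta}$, no injective assignment of points of $[n]$ to the non-empty subsets of $[k]$ satisfies (3).

Write $Y=\sum_{a=1}^{k-1}Y_a$, where $Y_a$ collects the pairs with $\max(|S|,|T|)=a$. Let $A_a$ be the symmetric $0/1$ matrix of these pairs. It has three properties.

* It has at most $2\binom ka2^{k-a}$ non-zero entries, so $\|A_a\|_F^2\le2\binom ka2^{k-a}$.
* It is entrywise dominated by the disjointness matrix, which is the $k$-th Kronecker power of $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. So $\|A_a\|\le\varphi^k$, where $\varphi=(1+\sqrt5)/2$.
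* Every set occurring in $Y_a$ has size $a$ or size at most $\min(a,k-a)$. So at most $\nu_a=k\binom ka$ sets occur.

Apply Lemma 5 with $u=(\nu_a+\Delta)\ln n$, so that $u/d\le k^2\binom ka/\Delta+k$. Take a union bound over the at most $n^{\nu_a}$ injective assignments of points to the sets occurring in $Y_a$, and then over $a$. With probability at least $1-kn^{-\Delta}$, every injective assignment satisfies
$$Y\le\sum_{a=1}^{k-1}\left[3\sqrt{2\tbinom ka2^{k-a}}\,\Big(k\sqrt{\tbinom ka/\Delta}+\sqrt k\Big)+4\varphi^k\Big(k^2\tbinom ka/\Delta+k\Big)\right].$$
Call this event $\mathcal E$. The right side does not depend on $n$. By the binomial theorem, it is at most an absolute constant times
$$k^2\left(\frac{(1+\sqrt2)^k}{\sqrt\Delta}+3^{k/2}+\frac{(2\varphi)^k}{\Delta}+\varphi^k\right).$$
This is $o(\Delta)$ as $k\to\infty$, because
$$(1+\sqrt2)^2<5.829<1.8^3,\qquad 2\varphi<3.237<1.8^2,\qquad \varphi<\sqrt3<1.8 .$$
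So if $k$ is large enough, (3) fails on $\mathcal E$, and the balanced sets contain no $k$-Venn diagram.

Fix such a $k$ and let $n\to\infty$. Let $\mathcal F$ be the family of all balanced sets. Since $c<\Delta$, Lemma 4 gives
$$\mathbb E\big[|\mathcal F|\,\mathbf 1_{\mathcal E}\big]\ge\binom ns\big(n^{-c-o(1)}-kn^{-\Delta}\big)=n^{s-c-o(1)}.$$
Together with (2), this proves the lower bound in Theorem 1. ∎

## 3. Upper bounds

We first reduce the problem to an ordered Turán problem for down-closed families. We then bound that problem by repeated use of the Cauchy–Schwarz inequality.

### 3.1. Reduction to complexes

A *complex* is a family $\mathcal D\subseteq2^{[n]}$ closed under taking subsets. We write $\mathcal D_s$ for the family of its members of size $s$. We call subsets of $[k]$ *labels*.

A complex $\mathcal D$ *realises* a family $\mathcal L$ of labels if there is an injection $y:\mathcal L\to[n]$ such that

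1. $y(L)<y(L')$ whenever $L\subsetneq L'$, and
2. $\{y(L):L\in\mathcal L,\ j\in L\}\in\mathcal D$ for every $j\in[k]$.

Regard the members of $\mathcal F\subseteq2^{[n]}$ as binary strings. Call $Z\subseteq[n]$ *free* for $\mathcal F$ if there is a non-empty *witness* $\mathcal G\subseteq\mathcal F$ with the following property: for all $A\in\mathcal G$ and $z\in Z$, some member of $\mathcal G$ agrees with $A$ before position $z$ and differs from $A$ at $z$. The free sets form a complex $\mathcal D(\mathcal F)$.

This is a form of the order-shattering of Anstee, Rónyai and Sali [1], and the next lemma is essentially theirs.

**Lemma 6.** $|\mathcal D(\mathcal F)|\ge|\mathcal F|$.

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Let $\mathcal F'$ consist of the strings of length $n-1$ with at least one extension in $\mathcal F$, and $\mathcal F''$ of those with two. Then $|\mathcal F|=|\mathcal F'|+|\mathcal F''|$.

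If $Z$ is free for $\mathcal F'$, then it is free for $\mathcal F$. If $Z$ is free for $\mathcal F''$, then $Z\cup\{n\}$ is free for $\mathcal F$. In both cases the new witness consists of all extensions in $\mathcal F$ of members of the old one. ∎

**Lemma 7.** If $\mathcal D(\mathcal F)$ realises $\mathcal L$, then some $A_1,\dots,A_k\in\mathcal F$, not necessarily distinct, have at least $|\mathcal L|$ non-empty regions.

*Proof.* List the labels as $L_1,\dots,L_M$ so that the positions $y_i=y(L_i)$ increase. Then $L_i\not\subseteq L_h$ for $h<i$. For each $j$, let $\mathcal G_j$ be a witness for $\{y_i:j\in L_i\}$, and start with an arbitrary $A_j\in\mathcal G_j$.

We process the positions $y_1,\dots,y_M$ in order. Let $p_i\in\{0,1\}^k$ be the vector of bits of $A_1,\dots,A_k$ at position $y_i$. At step $i$, for each $j\in L_i$, we may replace $A_j$ by a member of $\mathcal G_j$ that has the same earlier bits and either desired bit at $y_i$. So, without changing $p_1,\dots,p_{i-1}$, we may choose $p_i$ anywhere in a subcube whose free coordinates are those in $L_i$.

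Write $p^L=\prod_{j\in L}p(j)$. We make the choices so that, after step $i$, the matrix $(p_g^{L_h})_{g,h\le i}$ is invertible.

Suppose this holds after step $i-1$. As a function of $p_i$, the new determinant has the form $\sum_{h\le i}c_h\,p_i^{L_h}$. Here $c_i\ne0$, since it is the previous determinant (or $1$ if $i=1$). Substitute the fixed values of the coordinates outside $L_i$. No earlier label contains $L_i$, so the coefficient of $p_i^{L_i}$ is still $c_i$. A non-zero multilinear polynomial is non-zero at some $0/1$ point, so a suitable $p_i$ exists.

The final matrix is invertible, so $p_1,\dots,p_M$ are distinct. Thus $y_1,\dots,y_M$ lie in distinct regions. ∎

**Corollary 8.** Let $\mathcal L$ be a family of non-empty labels and let $\alpha\ge0$. Suppose that every complex on $[n]$ that does not realise $\mathcal L$ has $O(n^\alpha)$ members. Then
$$v_k(n)=O\big(n^{2^k-1-|\mathcal L|+\alpha}\big).$$

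*Proof.* Let $R(n,M)$ be the largest size of a family on $[n]$ in which no $k$ members, repetitions allowed, have at least $M$ non-empty regions.

Consider such a family $\mathcal F$ with $M=|\mathcal L|+1$. The members of $\mathcal D(\mathcal F)$ that avoid the point $1$ form a complex, which has at least $|\mathcal F|/2$ members by Lemma 6. If this complex realised $\mathcal L$, then setting $y(\emptyset)=1$ would realise $\mathcal L\cup\{\emptyset\}$, contrary to Lemma 7. Hence $R(n,|\mathcal L|+1)=O(n^\alpha)$.

Each further region costs at most one power of $n$, by the standard induction used in [4, 7, 8]. Indeed, for $M<2^k$,
$$R(n,M+1)\le R(n-1,M+1)+R(n-1,M).$$
To see this, take $\mathcal F'$ and $\mathcal F''$ as in Lemma 6. Any $k$ members of $\mathcal F'$ extend to members of $\mathcal F$. Any $k$ members of $\mathcal F''$ can be extended so that the point $n$ lies in whichever region we choose.

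Sum this recurrence over $n$, and repeat until $M+1=2^k$. As $v_k(n)=R(n,2^k)$, the result follows. ∎

### 3.2. Thick families

From now on we write subsets of $[n]$ as increasing sequences. A family $H$ of $s$-sets is *$\Lambda$-thick* if, for every $e\in H$ and every position $i$, at least $\Lambda$ members of $H$ agree with $e$ outside position $i$.

For every complex $\mathcal D$ and all $s,\Lambda\ge1$, there is a possibly empty $\Lambda$-thick family $H\subseteq\mathcal D_s$ with
$$|\mathcal D_s|\le|H|+s\Lambda|\mathcal D_{s-1}|.\tag{4}$$
To see this, call a maximal class of members that agree outside one given position a *line*. There are at most $s|\mathcal D_{s-1}|$ lines. Repeatedly delete the remaining members of any non-empty line that has fewer than $\Lambda$ of them. Each line is emptied at most once.

A family $\mathcal L$ of non-empty labels is *$g$-forced* if, for some $\Lambda$ independent of $n$, every complex containing a non-empty $\Lambda$-thick family of $g$-sets realises $\mathcal L$.

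**Lemma 9.** Let $p\ge0$, and let $J_1,\dots,J_p\subseteq[k]$ be pairwise equal or disjoint. Let $P_i\subseteq J_i$ and $Q_i\subseteq[k]\setminus J_i$ have size at least $2$. Suppose that, for $h<i$, neither $P_i$ nor $Q_i$ is contained in $P_h$ or in $Q_h$. Then the family of $k+2p$ labels consisting of the singletons and all the $P_i$ and $Q_i$ is $(p+1)$-forced.

*Proof.* Let $H$ be a non-empty $(2p+k+2)$-thick family of $(p+1)$-sets, with positions numbered $0,\dots,p$. Fix $e\in H$. Each change below replaces one entry by a value not seen before, while staying in $H$. Thickness allows this, because only $2p+k+1$ values are ever seen.

For each distinct set $J$ among $J_1,\dots,J_p$, obtain $e_J$ from $e$ by changing, one at a time, the positions $i$ with $J_i=J$. For each $j\in[k]$, take $e_J$ if $j$ lies in one of these sets $J$, and take $e$ otherwise. Then change position $0$ to obtain $e_j\in H$.

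Let $y(\{j\})$ be the entry of $e_j$ in position $0$. In a position $i\ge1$, all the $e_j$ with $j\in J_i$ have the same new entry, which we take as $y(P_i)$. All the other $e_j$ have the entry of $e$, which we take as $y(Q_i)$. Then $y$ is injective, and $y(L)\in e_j$ whenever $j\in L$.

If $L\subsetneq L'$, the hypotheses show that $L$ uses an earlier position than $L'$. For $j\in L$, both $y(L)$ and $y(L')$ are entries of the increasing sequence $e_j$. Hence $y(L)<y(L')$. ∎

### 3.3. The main estimate

A *$b$-extension* of a family $\mathcal L$ of labels is obtained by choosing $J\subseteq[k]$ and adding $b$ non-empty subsets of $J$ and $b$ non-empty subsets of $[k]\setminus J$. We require that no added label is contained in a member of $\mathcal L$.

Let $X_q$ have the binomial distribution $\mathrm{Bin}(q,1/2)$. We use the classical facts
$$\gamma_m:=\mathbb E|X_{2m}-m|=m\binom{2m}{m}4^{-m}\ge\frac{\sqrt m}2 .$$

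**Lemma 10.** Let $g,b\ge1$ and $m\ge0$. Suppose that $\mathcal L_0$ is $g$-forced and that $\mathcal L_i$ is a $b$-extension of $\mathcal L_{i-1}$ for $1\le i\le m$. Then every complex on $[n]$ that does not realise $\mathcal L_m$ has
$$O\big(n^{g-1+2bm-b\gamma_m}\big)$$
members.

The Cauchy–Schwarz step below is the one in Erdős's box theorem [5]. The gain comes from bounding both of its factors by induction.

*Proof.* All implied constants are independent of $n$ and of the complex.

**Step 1: large layers.** Suppose that $\mathcal D$ does not realise $\mathcal L_i$. We claim that
$$|\mathcal D_s|=O(|\mathcal D_{s-1}|)\qquad\text{for each }s\ge g+2bi.\tag{5}$$
Let $\Lambda$ be as in the definition of $g$-forced for $\mathcal L_0$. By (4), it suffices to show that $\mathcal D_s$ contains no non-empty $\Lambda$-thick family $H$.

Suppose it does, and let $T$ consist of the last $s-g$ entries of some member of $H$. The first $g$ entries of the members ending in $T$ form a non-empty $\Lambda$-thick family. So the complex they generate realises $\mathcal L_0$, using points that precede $T$.

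Assign the remaining $2bi$ labels to increasing elements of $T$, ordering them first by extension and then by size. This realises $\mathcal L_i$ in $\mathcal D$, a contradiction.

**Step 2: an induction over the layers.** For integers $q\ge0$ and $0\le i\le m$, put
$$\alpha(q,i)=g-1+2b\,\mathbb E\min(X_q,i).$$
Conditioning on the last trial gives
$$\alpha(q,i)=b+\tfrac12\alpha(q-1,i)+\tfrac12\alpha(q-1,i-1)\qquad(q,i\ge1).\tag{6}$$
We prove the following by induction on $s$, simultaneously for all $q$, $i$ and $\mathcal D$.

> If $\mathcal D$ does not realise $\mathcal L_i$ and $s\le g-1+bq$, then $|\mathcal D_s|=O(n^{\alpha(q,i)})$.

This is trivial for $s\le g-1$. So let $s\ge g$, which implies $q\ge1$. If $i=0$, use (5) and the induction hypothesis. If $i\ge1$ and $s<b$, the bound is trivial because $\alpha(q,i)\ge b$. We may therefore assume that $i\ge1$ and $s\ge b$.

Take a $2b^2$-thick family $H\subseteq\mathcal D_s$ as in (4). By the induction hypothesis for $s-1$, it suffices to bound $|H|$. For $A\in\mathcal D_{s-b}$, let $H_A$ be the family of $b$-sets $B$ such that $A$ followed by $B$ is a member of $H$.

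Fix one of the $b$ positions. The lines in that direction partition $H_A$ into classes of size at least $2b^2$, and a given value occurs in that position at most once in each class. So it occurs there in at most $|H_A|/(2b^2)$ members. Summing over $b$ values and $b$ positions shows that each $B\in H_A$ is disjoint from at least half of the members of $H_A$.

Let $\tau$ be the number of triples $(A,B,B')$ with $B,B'\in H_A$ and $B\cap B'=\emptyset$. By Cauchy–Schwarz,
$$|H|^2\le|\mathcal D_{s-b}|\sum_A|H_A|^2\le2\,|\mathcal D_{s-b}|\,\tau.\tag{7}$$

For disjoint $b$-sets $B$ and $B'$, consider the complex
$$\mathcal D^{B,B'}=\big\{A\subseteq[\min(B\cup B')-1]:\ A\cup B\in\mathcal D,\ A\cup B'\in\mathcal D\big\}.$$
We claim that it does not realise $\mathcal L_{i-1}$. Suppose it does, and let $J$ be the set defining the $i$-th extension. Assign the $b$ new subsets of $J$ to the elements of $B$, and the $b$ new subsets of $[k]\setminus J$ to the elements of $B'$, in each case in order of size. This respects inclusions of labels. For each $j\in[k]$, the new labels containing $j$ are placed either all in $B$ or all in $B'$. So $\mathcal D$ realises $\mathcal L_i$, a contradiction.

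The induction hypothesis for $s-b$ now gives
$$\tau\le\sum_{B,B'}\big|\mathcal D^{B,B'}_{s-b}\big|=O\big(n^{2b+\alpha(q-1,i-1)}\big)\qquad\text{and}\qquad|\mathcal D_{s-b}|=O\big(n^{\alpha(q-1,i)}\big).$$
By (6) and (7), $|H|=O(n^{\alpha(q,i)})$. This completes the induction.

**Step 3: summing the layers.** Suppose that $\mathcal D$ does not realise $\mathcal L_m$. Then it has no member of size $|\mathcal L_m|$, so it has boundedly many non-empty layers. Step 2 bounds each layer with $s\le g-1+2bm$ by $O(n^{\alpha(2m,m)})$, and (5) extends this bound to the remaining layers. Finally, $\mathbb E\min(X_{2m},m)=m-\gamma_m/2$, so $\alpha(2m,m)=g-1+2bm-b\gamma_m$. ∎

Take $\mathcal L_0$ from Lemma 9, so that $g=p+1$ and $|\mathcal L_m|=k+2p+2bm$. Lemma 10 and Corollary 8 give the following.

**Proposition 11.** Suppose that a family of $k+2p$ labels as in Lemma 9 admits $m$ successive $b$-extensions. Then
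$$v_k(n)=O_k\big(n^{2^k-k-1-p-b\gamma_m}\big).$$

### 3.4. The upper bound in Theorem 1

Let $k\ge6$, and put
$$a=\lfloor k/3\rfloor,\qquad h=\lfloor k/2\rfloor,\qquad b=\Big\lceil\tfrac12\tbinom ha\Big\rceil .$$
Start with the singletons, so that $p=0$. We greedily make $b$-extensions using only labels of size $a$.

Suppose that fewer than $\frac14\binom ka$ such labels have been used. Choose a uniformly random pair of disjoint $h$-subsets of $[k]$. The expected total number of used $a$-sets inside the two subsets is less than $\frac12\binom ha$. So for some pair, each subset contains at least $b$ unused $a$-sets, and we can make another extension.

We therefore obtain $m$ extensions with $2bm\ge\frac14\binom ka$. By Stirling's formula,
$$b\gamma_m\ge\frac12\sqrt{b\cdot bm}\ge\frac18\sqrt{\binom ha\binom ka}=\Omega\left(\frac{(27/4)^{k/4}}{\sqrt k}\right).$$
Since $27/4>1.6^4$, this exceeds $1.6^k$ for large $k$. Proposition 11 completes the proof of Theorem 1. ∎

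### 3.5. Proof of Theorem 3

We apply Proposition 11 in each case. We abbreviate $\{1,2\}$ to $12$, and so on, and we separate the two halves of an extension by a bar.

**The case $k=5$.** Take $p=2$, with $J_1=P_1=34$, $Q_1=15$, $J_2=P_2=12$ and $Q_2=35$. Make the four $1$-extensions
$$14\mid23,\qquad13\mid24,\qquad45\mid123,\qquad25\mid134,$$
in this order. As $\gamma_4=35/32$, the exponent is $32-5-1-2-\frac{35}{32}=23-\frac3{32}$.

For $k\ge6$, put $h=\lfloor k/2\rfloor$ and $p=2^h-h-1$, and let every $J_i$ equal $[h]$. Let the $P_i$ list the subsets of $[h]$ of size at least $2$, in order of size. Let $Q_i=\{x+h:x\in P_i\}$. These sets satisfy the hypotheses of Lemma 9.

**The case $k=6$.** Here $p=4$. Make the $3$-extension $14,24,124\mid35,36,356$. As $\gamma_1=1/2$, the exponent is $64-6-1-4-\frac32=51.5$.

**The case $k=7$.** Again $p=4$. Make the $4$-extension $14,17,47,147\mid25,26,35,36$. The exponent is $128-7-1-4-2=114$.

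**The case $k\ge8$.** With no extensions, the exponent is $2^k-k-2^h+h=\beta_k$. This is less than $2^k-2k+1$, because $2^h>3h\ge k-1+h$ for $h\ge4$. ∎

## 4. Open problems

We have not determined the exact order of $v_k(n)$ for any $k\ge4$. The conjecture of [8] remains open for $4\le k\le7$, and for $k=4$ we do not improve the bound $O(n^9)$ of [4]. For large $k$, it remains to find the exponential growth rate of the gap between $2^k$ and the exponent of $v_k(n)$. Our proofs place this rate between $(27/4)^{1/4}\approx1.612$ and $1.8$.
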